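# A short proof of Addas-Zanata's theorem on torus diffeomorphisms whose rotation sets have interior

Claude

*Autonomous unpublished manuscript*

**Abstract.** Addas-Zanata proved that if 0 is interior to the rotation set of an area-preserving $C^{1+\alpha}$ torus diffeomorphism, then the lift has a periodic saddle whose unstable manifold crosses every integer translate of its stable manifold. He also described the closures of these manifolds. We give a short proof of the full theorem, for the identity class and the Dehn twist classes together. An elementary count of the translates that a continuum meets replaces Nielsen–Thurston theory. The only deep ingredient is Katok's construction of hyperbolic returns, from the theory that the original proof also uses.

## 1. Introduction

Let $f$ be a homeomorphism of $\mathbb T^2=\mathbb R^2/\mathbb Z^2$, homotopic to the identity or to a Dehn twist, and let $F$ be a lift. Thus
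$$F(z+v)=F(z)+Av\quad(v\in\mathbb Z^2),\qquad A=\begin{pmatrix}1&k\\0&1\end{pmatrix},\quad k\in\mathbb Z.$$
Put $E=\mathbb R^2$ if $k=0$, and $E=\{0\}\times\mathbb R$ otherwise. Let $\pi$ be the orthogonal projection onto $E$. Since $\pi A=\pi$, the displacements
$$\Delta_n(z)=\pi(F^nz-z)$$
are $\mathbb Z^2$-periodic. The *rotation set* $\rho(F)\subset E$ consists of the limits of sequences $\Delta_{n_i}(z_i)/n_i$ with $n_i\to\infty$. For $k\ne0$ this is the vertical rotation set.

We say that a curve *crosses* an unstable manifold $W^u$ if the following holds. There are a compact arc $\lambda$ in a branch of $W^u$, a tubular rectangle $\lambda\times[-1,1]$ with core $\lambda$, and an arc of the curve in the interior of this rectangle whose endpoints lie on opposite sides of $\lambda$. Narrowing the rectangle gives a topologically transverse intersection in the sense of [1, Definition 9]. Crossing persists under uniformly small perturbations of the arc.

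**Theorem** (Addas-Zanata [1]). *Let $f$ be an area-preserving $C^{1+\alpha}$ diffeomorphism, and suppose that $0$ is an interior point of $\rho(F)$ in $E$. Then $F$ has a hyperbolic periodic saddle $Q\in\mathbb R^2$ whose invariant manifolds $W^u,W^s$ have the following properties.*

- **(a)** *$W^s+v$ crosses $W^u$ for every $v\in\mathbb Z^2$.*
- **(b)** *$\overline{W^u}=\overline{W^s}$. This set $\Omega$ is invariant under $F$ and under integer translations.*
- **(c)** *The components of $\mathbb R^2\setminus\Omega$ are open disks of uniformly bounded diameter. They project injectively onto $f$-periodic disks.*
- **(d)** *If open sets $U,U'\subset\mathbb R^2$ meet $\Omega$, then $F^nU\cap U'\neq\emptyset$ for all large $n$.*
- **(e)** *If $f$ is transitive, then $\Omega=\mathbb R^2$, so $F$ is topologically mixing.*

Parts (a)–(c) are Theorem 6 of [1]. Parts (d) and (e) are the remaining assertions of its abstract; (d) is how [1] defines mixing on $\Omega$.

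### Previous work

The proof in [1] first realizes rational rotation vectors by periodic orbits. Following Llibre and MacKay [12], it applies the Nielsen–Thurston classification relative to these orbits. It studies the resulting pseudo-Anosov map using Markov partitions, results of Kwapisz on subshifts, fixed point indices and Brouwer's translation lemma. It then returns to $f$ through Handel's global shadowing [7], Katok's theory [9] and a refinement by de Carvalho and Paternain [4]. Addas-Zanata later observed that (a) does not need area preservation [2].

For homeomorphisms homotopic to the identity, parts of the picture have other proofs, based on Le Calvez's equivariant Brouwer theory. Koropecki and Tal [10] proved that periodic disks of nonwandering maps with such rotation sets are bounded. Le Calvez and Tal [11] reproved, by forcing theory, the Llibre–MacKay theorem that the entropy is positive. García-Sassi and Tal [5] used forcing theory to obtain the uniform bound on periodic disks and the mixing of lifts of transitive maps; see [6] for extensions.

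I know of no other proof of the whole theorem. I also know of no earlier proof, even of positive entropy, that avoids both Nielsen–Thurston theory and equivariant Brouwer theory.

### What is new

The contribution is the proof, which has three steps.

1. **Every slow path in $E$ is shadowed by an orbit** (§§2–3). This is proved from scratch, for homeomorphisms, using elementary plane topology. No periodic orbit or isotopy is needed.
2. **Shadowing a random walk produces the saddle** (§4). One application of Katok's theorem gives genuinely transverse intersections for all $v$ in a subgroup of finite index.
3. **The closures are identified directly** (§5). Both equal the set of points all of whose neighborhoods have iterates of unbounded diameter. Their invariance is then automatic.

Of the tools listed above, only Katok's remains; it is stated in §4. Otherwise we use textbook facts: Ruelle's inequality, the $\lambda$-lemma, basic ergodic theory and the central limit theorem.

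Several ideas have precedents. The count $I$ below resembles the crossing numbers of [3]. Closing an arc into an essential loop by a short segment recalls Oliveira [15]. Lemma 5 adapts an argument for expansive maps due to Mañé [14] and Kato [8]. The grid in §5 comes from [1]. The description of $\Omega$ is modeled on the essential set of [10] and the dynamical diameter of [5].

## 2. Counting translates

In §§2–3 we assume only that $f$ is a homeomorphism and that $0$ is interior to $\rho(F)$.

A *direction* is a unit vector of $E$. Fix $c>0$ such that $\rho(F)$ contains the closed ball of radius $c$ about $0$. For a direction $\theta$, the sequence $\max_z\langle\theta,\Delta_n(z)\rangle$ is subadditive, with growth rate at least $c$. Hence
$$\max_z\,\langle\theta,\Delta_n(z)\rangle\ge cn\qquad\text{for all }n\ge1\text{ and all directions }\theta.\tag{1}$$
With $b=\max|\Delta_1|$ we also have
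$$|\Delta_n|\le b|n|,\qquad |\Delta_n\circ F^i-\Delta_n|\le 2b|i|.\tag{2}$$

For bounded sets $X,Y\subset\mathbb R^2$, put
$$I(X,Y)=\#\{v\in\mathbb Z^2: X\cap(Y+v)\neq\emptyset\}.$$
This count is symmetric, subadditive under unions, and unchanged by integer translation of either set. Moreover $I(FX,FY)=I(X,Y)$. If $\operatorname{diam}X+\operatorname{diam}Y<1$, then $I(X,Y)\le1$.

A *continuum* is a nonempty compact connected set. For $w\in\mathbb Z^2\setminus\{0\}$, call a continuum $X$ *$w$-essential* if it meets $X+w$. Call it *essential* if this holds for some $w$.

The *wall* of a $w$-essential continuum is $L=X+\mathbb Zw$. It is closed and connected, and it runs from end to end of a strip $|w\wedge z|\le \mathrm{const}$, where $\wedge$ denotes the determinant. It therefore separates the two half-planes outside the strip. Its *positive side* $V$ is the component of $\mathbb R^2\setminus L$ containing the half-plane where $w\wedge z$ is large and positive. Note that $V+w=V$.

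Two nonparallel walls must meet. Two disjoint walls $L,L'$ with the same $w$ have nested positive sides. To see this, travel from the far negative side until first hitting $L\cup L'$, say at a point of $L$. This point is not in $V'$, so the connected set $L$ misses $V'$, and $V'\subset V$.

**Lemma 1.** *For every integer $M\ge1$ there is $n\geq1$ such that, for every $w$ and every $w$-essential continuum $X$:*

1. *$I(F^nX,X)\ge M$;*
2. *for some $u\in\mathbb Z^2$, the set $F^nX\cup(X+u)$ is a $w'$-essential continuum with $w\wedge w'\ne0$.*

*Proof.* Take $n>\max(M,M/c)$.

Suppose first that $Aw\ne w$. Then $F^nX$ is $w'$-essential for $w'=A^nw$, and $|w\wedge w'|\ge n$. Its wall meets every translate of the wall of $X$. So $F^nX$ meets $X+u$ for some $u$ in each of the $|w\wedge w'|$ cosets of $\mathbb Zw+\mathbb Zw'$. Both claims follow.

Now suppose that $Aw=w$. Then the unit normals to $w$ lie in $E$, so $F^n$ changes $w\wedge z$ by a bounded amount. Thus $F^nL$ is a wall with positive side $F^nV$.

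We claim that $F^nL$ meets $L+u$ whenever $u\in\mathbb Z^2$ and $|u|<cn$. Otherwise, by nestedness, $h=F^n-u$ maps either $V$ or its complement into itself. Each of these two sets contains a unit square and lies in a half-plane parallel to $w$. Following the points of that square and using periodicity, we find a unit normal $\theta$ for which
$$\langle\theta,h^jz-z\rangle=\langle\theta,\Delta_{nj}(z)\rangle-j\langle\theta,u\rangle$$
is bounded above, uniformly in $z\in\mathbb R^2$ and $j\ge1$. This contradicts (1).

Let $e$ be a standard basis vector not parallel to $w$. By the claim, for $i=0,\dots,M$ the set $F^nX$ meets $X+u_i$ for some $u_i\in ie+\mathbb Zw$. This proves the first assertion. For the second, take $u=u_0$ and $w'=u_1-u_0$. ∎

**Lemma 2.** *Let $Z_i$ be a $w_i$-essential continuum for $i=1,2$, with $w_1\wedge w_2\neq0$. Then any continua $X,Y$ satisfy*
$$I(X,Y)\le\prod_{i=1,2}\bigl(I(X,Z_i)+I(Y,Z_i)+1\bigr).$$

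*Proof.* Let $Z$ be $w$-essential, with wall $L$ and positive side $V$. Counting translates of the wall gives an integer coordinate on the plane:
$$\phi(z)=\sum_{u\in\mathbb Z^2/\mathbb Zw}\bigl(\mathbf 1_{V+u}(z)-\mathbf 1_{\{w\wedge u<0\}}\bigr).$$
For each $z$, only finitely many terms are nonzero. Let $d$ be the greatest common divisor of the coordinates of $w$. On $\mathbb Z^2/\mathbb Zw$, the function $w\wedge u$ takes each value in $d\mathbb Z$ exactly $d$ times. Reindexing the sum therefore gives
$$\phi(z+v)=\phi(z)+w\wedge v\qquad(v\in\mathbb Z^2).$$

The term indexed by $u$ is constant on $X$ unless $X$ meets $L+u$. Hence $\phi$ varies by at most $I(X,Z)$ on $X$, and likewise by at most $I(Y,Z)$ on $Y$. If $x=y+v$ with $x\in X$ and $y\in Y$, then $w\wedge v=\phi(x)-\phi(y)$. This leaves at most $I(X,Z)+I(Y,Z)+1$ values for $w\wedge v$. Finally, $w_1\wedge v$ and $w_2\wedge v$ determine $v$. ∎

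**Lemma 3.** *There is $N$ such that any two essential continua $X,Y$ satisfy $I(X,F^jY)\ge7$ for some $0\le j\le N$.*

*Proof.* Take $n$ from Lemma 1 with $M=326$, and put $N=2n$. Suppose that $I(X,F^jY)\le6$ for $j=0,n,2n$. Let $Z_1=F^nY$, and let $Z_2=F^nZ_1\cup(Z_1+u)$ be given by Lemma 1. Then
$$I(X,Z_1),\ I(F^nX,Z_1)\le6,\qquad I(X,Z_2),\ I(F^nX,Z_2)\le12.$$
Lemma 2 gives $I(F^nX,X)\le13\cdot25=325$, contradicting Lemma 1. ∎

## 3. Shadowing slow paths

Fix $N$ from Lemma 3. By uniform continuity, choose $0<\varepsilon<1/2$ such that
$$\operatorname{diam}K\le\varepsilon\ \Longrightarrow\ \operatorname{diam}F^jK<1/2\quad\text{for }|j|\le N.\tag{3}$$
Put $D=2/\varepsilon$. Call a straight segment *short* if its length is at most $\varepsilon$.

For a continuum $K$, define
$$\operatorname{gap}K=\min_{w\in\mathbb Z^2\setminus\{0\}}\operatorname{dist}(K,K+w).$$
This is continuous in the Hausdorff metric, and $\operatorname{gap}K\ge1-\operatorname{diam}K$. The open $\varepsilon/2$-neighborhood of $K$ has area at least $\varepsilon\operatorname{diam}K$, by Fubini's theorem. If $\operatorname{gap}K\ge\varepsilon$, this neighborhood injects into the torus, so its area is at most 1. Therefore
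$$\operatorname{diam}K\ge D\ \Longrightarrow\ \operatorname{gap}K<\varepsilon.\tag{4}$$

Call a continuum $K$ with $\operatorname{gap}K=\varepsilon$

- *unstable* if $\operatorname{gap}F^{-j}K\ge\varepsilon$ for $0\le j\le N$;
- *stable* if $\operatorname{gap}F^{j}K\ge\varepsilon$ for $0\le j\le N$.

The next lemma is the key step. It provides a coarse substitute for local product structure.

**Lemma 4.** *If $K$ is unstable and $K'$ is stable, then $I(K,F^jK')\ge2$ for some $0\le j\le N$.*

*Proof.* Let $\tau$ be a segment of length $\varepsilon$ joining $K$ to a nontrivial integer translate of $K$. Choose $\tau'$ similarly for $K'$. The continua $K\cup\tau$ and $K'\cup\tau'$ are essential, so Lemma 3 gives $j\in[0,N]$ with
$$I\bigl(K\cup\tau,\;F^jK'\cup F^j\tau'\bigr)\ge7.$$
A segment of length $\varepsilon$ meets at most two integer translates of a continuum with gap at least $\varepsilon$. Hence
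$$I(K,F^j\tau')=I(F^{-j}K,\tau')\le2,\qquad I(\tau,F^jK')\le2.$$
Also $I(\tau,F^j\tau')\le1$ by (3). Thus $I(K,F^jK')\ge7-5=2$. ∎

**Lemma 5.** *Let $\gamma$ be a short segment and $n\ge0$. If $\operatorname{diam}F^n\gamma\ge D$, then $F^s\gamma$ contains an unstable continuum for some $s\in[n-N,n]$. If $\operatorname{diam}F^{-n}\gamma\ge D$, then $F^{-s}\gamma$ contains a stable continuum for some $s\in[n-N,n]$.*

*Proof.* We prove the first assertion; the second is symmetric. For subsegments $\gamma'\subset\gamma$, consider
$$\min_{0\le s\le n}\operatorname{gap}F^s\gamma'.$$
It equals 1 when $\gamma'$ is a point. By (4), it is less than $\varepsilon$ when $\gamma'=\gamma$. Choose $\gamma'$ for which it equals $\varepsilon$, and let $s$ attain the minimum.

By (3), $s>N$, so $K=F^s\gamma'$ is unstable. If $s\le n-N$, then $K$ is also stable. Lemma 4 then gives
$$2\le I(K,F^jK)=I(\gamma',F^j\gamma')$$
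for some $j\in[0,N]$, contradicting (3). ∎

**Lemma 6.** *Suppose $cm\ge2D(D+1)$. For every unstable continuum $K$ and every direction $\theta$,*
$$\max_K\,\langle\theta,\Delta_m\rangle\ge cm/2-4bN.$$

*Proof.* By (1), the periodic function
$$\psi(z)=\langle\theta,z-F^{-m}z\rangle=\langle\theta,\Delta_m(F^{-m}z)\rangle$$
takes a value at least $cm$ and also a negative value. So there is a segment of length at most 1 on which $\psi\ge cm/2$ and $\psi$ varies by at least $cm/2$. Cut it into at most $D$ short segments. On one of them, $\gamma$, the function $\psi$ varies by at least $cm/(2D)\ge D+1$. Hence $\operatorname{diam}F^{-m}\gamma\ge D$.

By Lemmas 5 and 4, $K$ meets an integer translate of $F^{-t}\gamma$ for some $t\in[m-2N,m]$. A point $z$ of this intersection satisfies
$$\langle\theta,\Delta_m(F^{t-m}z)\rangle=\psi(F^tz)\ge cm/2.$$
Now apply (2). ∎

**Proposition 7.** *There are $m\ge1$ and $C>0$ with the following property. For every sequence $(y_i)_{i\ge0}$ in $E$ with $|y_{i+1}-y_i|\le1$, there is $z\in\mathbb R^2$ such that $|\pi F^{mi}z-y_i|\le C$ for all $i\geq 0$.*

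*Proof.* Fix $m$ as in Lemma 6, so large that also $cm/2-6bN\ge D+2$.

Call an arc *good* if it has diameter $D$ and equals $F^n\gamma$ for some short segment $\gamma$ and some $n\ge0$. Good arcs exist: repeat the first paragraph of the last proof with $\psi=\langle\theta,\Delta_m\rangle$, and pass to a subarc of $F^m\gamma$. Integer translates of good arcs are good.

By Lemmas 5 and 6 and by (2), every good arc $K$ satisfies
$$\max_K\,\langle\theta,\Delta_m\rangle\ge D+2\qquad\text{for every direction }\theta.\tag{5}$$
Applying this to $\theta$ and $-\theta$ gives $\operatorname{diam}F^mK\ge D$. So every point of $F^mK$ lies in a good subarc of $F^mK$.

We construct good arcs $K_i$ with $K_{i+1}\subset F^mK_i$, and marked points $a_i\in K_i$. Write $d_i=|y_i-\pi a_i|$, and start with $d_0\le1$. Given $K_i$ and $a_i$, choose a direction $\theta$ with $y_i-\pi a_i=d_i\theta$. Let $z_i\in K_i$ attain the maximum in (5). Put $a_{i+1}=F^mz_i$, and let $K_{i+1}$ be a good subarc of $F^mK_i$ through $a_{i+1}$.

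The step $\xi=\pi(a_{i+1}-a_i)$ satisfies $\langle\theta,\xi\rangle\ge2$ and $|\xi|\le\ell:=bm+D$. Therefore
$$|y_i-\pi a_{i+1}|^2=|d_i\theta-\xi|^2\le d_i^2-4d_i+\ell^2.$$
If $d_i\ge\ell^2$, this is at most $(d_i-1)^2$, so $d_{i+1}\le d_i$. Otherwise $d_{i+1}\le\ell^2+\ell+1$. Thus $d_i\le\ell^2+\ell+1$ for all $i$.

Any point of the nested intersection $\bigcap_iF^{-mi}K_i$ now works, with $C=\ell^2+\ell+1+D$. ∎

## 4. The saddle

From now on $f$ is a $C^{1+\alpha}$ diffeomorphism.

### A measure that follows a random walk

Fix an integer $J>4C$. Put $g=f^{mJ}$ and $S_n=\Delta_{mJn}$, viewed as a function on $\mathbb T^2$. Then $S_n$ is the $n$-th Birkhoff sum of $S_1$ under $g$.

Let $\mathcal D=\{\pm Je_1,\pm Je_2\}\cap E$. Consider the pairs $(x,\omega)\in\mathbb T^2\times\mathcal D^{\mathbb N}$ such that
$$\bigl|S_n(g^ix)-(\omega_i+\dots+\omega_{i+n-1})\bigr|\le2C\qquad(i\ge0,\ n\ge1).\tag{6}$$
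They form a compact set. The point $x$ determines $\omega$, because the elements of $\mathcal D$ are more than $4C$ apart. Every $\omega$ occurs: interpolate its partial sums by unit steps and apply Proposition 7.

So a compact forward invariant set of $g$ factors onto the full shift $\mathcal D^{\mathbb N}$. Lift the uniform Bernoulli measure to an ergodic $g$-invariant probability measure $\mu$. Then $h_\mu(g)>0$. By (6) and the central limit theorem,
$$\int S_1\,d\mu=0,\qquad \lim_{n\to\infty}\mu\{|\langle\theta,S_n\rangle|\le1\}=0\quad\text{for every direction }\theta.\tag{7}$$
The measure $\mu$ is nonatomic. By Ruelle's inequality for $g$ and $g^{-1}$, it has one positive and one negative Lyapunov exponent.

### Katok's theorem

Let $R\cong[-1,1]^2$ be a smoothly embedded rectangle. A *u-graph* (respectively *s-graph*) is a $C^1$ graph over the whole first (respectively second) coordinate interval, with slope bounded by a fixed constant less than $1/2$. Every u-graph meets every s-graph transversally.

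A diffeomorphism *has a hyperbolic branch in $R$* if it maps a strip between two s-graphs onto a strip between two u-graphs, hyperbolically with respect to the corresponding cone fields. This is one leg of a Smale horseshoe. We use the usual properties of such branches:

- If $h$ and $h'$ have hyperbolic branches in $R$, so does $h\circ h'$.
- If $h$ has one, then the image under $h$ of any u-graph contains a u-graph.
- If $h$ has one, then $h$ has a saddle fixed point whose unstable manifold contains a u-graph and whose stable manifold contains an s-graph.

**Katok's theorem** ([9]; for this formulation see [13, Proposition 2.1], and [13, §3] for the branches). *Let $g$ be a $C^{1+\alpha}$ diffeomorphism of a closed surface. Let $\mu$ be a nonatomic ergodic probability measure with one positive and one negative exponent. There are an arbitrarily small rectangle $R$ and a set $B\subset R$ with $\mu(B)>0$ such that, whenever $x\in B$, $n\ge1$ and $g^nx\in B$, the map $g^n$ has a hyperbolic branch in $R$ whose domain contains $x$.*

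Apply this to our $g$ and $\mu$. Identify $B\subset R$ with their lifts inside one planar copy of $R$, of diameter less than 1.

Let $\Sigma$ be the set of pairs $(n,v)$, with $n\ge1$ and $v\in\mathbb Z^2$, such that the plane map $F^n+v$ has a hyperbolic branch in $R$. Call $n$ the *time* and $v$ the *vector* of the pair. Composition makes $\Sigma$ a semigroup:
$$(n,v)(n',v')=(n+n',\,v+A^nv').$$

**Lemma 8.** *For every direction $\theta$, some vector $v$ of $\Sigma$ satisfies $\langle\theta,v\rangle>0$.*

*Proof.* Let $t(x)$ be the first return time to $B$ under $g$. The first return map $T$ preserves $\mu|_B$. In the plane, $Tx=F^{mJt(x)}x+v(x)$ for some $v(x)\in\mathbb Z^2$. Lifting the branch through $x$ shows that $(mJt(x),v(x))\in\Sigma$. Moreover,
$$\pi v(x)=\pi Tx-\pi x-S_{t(x)}(x).\tag{8}$$
By Kac's formula and (7), $\int_B\pi v\,d\mu=-\int S_1\,d\mu=0$.

If the lemma fails for $\theta$, it follows that $\langle\theta,v(x)\rangle=0$ almost everywhere on $B$. Summing (8) over successive returns gives $|\langle\theta,S_n\rangle|\le1$ almost everywhere on $B\cap g^{-n}B$. By (7), $\mu(B\cap g^{-n}B)\to0$. But by ergodicity the averages of this sequence tend to $\mu(B)^2>0$. ∎

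**Lemma 9.** *There are $q,r\ge1$ such that $(q,0)\in\Sigma$ and every $v\in r\mathbb Z^2$ occurs in $\Sigma$ with a time divisible by $q$.*

*Proof.* A subsemigroup of $\mathbb Z^d$ that lies in no closed linear half-space is a subgroup of finite index. Indeed, it spans $\mathbb R^d$ as a convex cone. So for each of its elements $v\neq0$ it contains $-jv$ for some $j\ge1$, and hence it contains $-v$.

Suppose $k=0$. Then vectors add under the product, so by Lemma 8 they form a subgroup containing some $r_0\mathbb Z^2$. In particular some $(q,0)$ lies in $\Sigma$. Taking $q$-th powers proves the lemma with $r=qr_0$.

Suppose $k\ne0$. Second coordinates still add. By Lemma 8, there are $\sigma_\pm=(n_\pm,v_\pm)\in\Sigma$ whose vectors have second coordinates $\pm s$, with $s>0$. We have
$$\sigma_\pm^j=\Bigl(jn_\pm,\ jv_\pm\pm\tbinom j2\,ks\,n_\pm e_1\Bigr).\tag{9}$$
The vectors of $\sigma_+^j\sigma_-^j$ and $\sigma_-^j\sigma_+^j$ are horizontal. Their first coordinates are
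$$\mp\tfrac12ks(n_++n_-)j^2+O(j),$$
which have opposite signs for large $j$.

Horizontal vectors add under the product. The argument for $k=0$, applied in $\mathbb Ze_1$, therefore gives $(q,0)\in\Sigma$ and $r_1\ge1$ such that every vector of $r_1\mathbb Ze_1$ occurs with a time divisible by $q$.

Now let $j$ be any positive multiple of $2qr_1$. By (9), $\sigma_\pm^j$ has time divisible by $q$ and vector in $r_1\mathbb Z\times\{\pm js\}$. Multiplying on the right by the horizontal pairs just found, we obtain every vector of $r_1\mathbb Z\times\{\pm js\}$. Take $r=2qr_1s$. ∎

Put $H=r\mathbb Z^2$, and note that $AH=H$. Let $Q$ be the saddle fixed point given by the branch of $F^q$, with invariant manifolds $W^u,W^s$. For $v\in H$, take $(n,v)\in\Sigma$ with $q\mid n$. Then $W^u+v=(F^n+v)(W^u)$ contains a u-graph. Hence
$$W^u+v\ \text{ meets }\ W^s\ \text{ transversally for every }v\in H.\tag{10}$$

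## 5. Proof of the theorem

The integer translates of $W^s$ are pairwise disjoint: if $z$ and $z+v$ both lie in $W^s$, then $A^{qj}v\to0$, so $v=0$. The same holds for $W^u$.

**Accumulation.** Write $W\succ W'$ if every compact arc of the curve $W'$ is a uniform limit of arcs of $W$. This relation is transitive and invariant under simultaneous translation. We claim that
$$W^u\succ W^u+v\quad\text{and}\quad W^s\succ W^s+v\qquad(v\in H).\tag{11}$$

Let $v\in H$. By (10) and the $\lambda$-lemma, every compact arc of $W^u$ is a limit, as $j\to\infty$, of arcs of
$$F^{qj}(W^u+v)=W^u+A^{qj}v.$$
If $Av=v$, this says that $W^u+v\succ W^u$. In general, $A^{qj}v-v$ lies in $H$ and is fixed by $A$. The case just treated gives $W^u+v\succ W^u+A^{qj}v$ for every $j$, so again $W^u+v\succ W^u$. Translating, and then reversing time, proves (11). In particular, $W^u$ and $W^s$ are unbounded.

**The grid.** By (10), there are compact arcs $\lambda^u\subset W^u$ and $\lambda^s\subset W^s$ through $Q$ such that $X=\lambda^u\cup\lambda^s$ is both $re_1$-essential and $re_2$-essential. The $H$-translates of its two walls form periodic families of horizontal and vertical walls. So there is $M$ such that, for all $j\ge1$,
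$$\text{a connected set of diameter}>jM\text{ meets }X+v\text{ for at least }j\text{ vectors }v\in H.\tag{12}$$

**Proof of (a).** Fix $v\in\mathbb Z^2$. The unbounded curve $W^s+v$ meets $\lambda^s+H$ at most in $\lambda^s+v$. So it contains a compact arc $\eta$, of diameter greater than $M+1$, that misses $\lambda^s+H$.

In particular $\eta$ misses $Q+H$. The compact set $\eta\cap(\lambda^u+H)$ is therefore covered by the interiors of finitely many disjoint compact arcs, each in a branch of an $H$-translate of $W^u$. Surround these arcs by disjoint thin tubular rectangles that meet $\lambda^u+H$ only in their cores.

Suppose that $\eta$ crosses no $H$-translate of $W^u$. Then each passage of $\eta$ through the interior of a rectangle stays on one closed side of the core. Only finitely many passages meet $\lambda^u+H$, and each can be pushed off this set, slightly, toward its own side. The result is a path of diameter greater than $M$ that misses $X+H$. This contradicts (12).

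Hence $W^s+v-v'$ crosses $W^u$ for some $v'\in H$. By (11), $W^s+v\succ W^s+v-v'$. Crossing persists under small perturbations, so $W^s+v$ crosses $W^u$.

**Proof of (b).** Area preservation enters here. We first show that every open set $U\subset\mathbb R^2$ satisfies
$$\sup_{n\ge0}\operatorname{diam}F^nU=\sup_{n\ge0}\operatorname{diam}F^{-n}U.\tag{13}$$

The map $\Phi=F\times F$ preserves volume on the quotient of $\mathbb R^2\times\mathbb R^2$ by the diagonal action of $\mathbb Z^2$. Suppose the left side of (13) is $d<\infty$. In the quotient, the open set $O=\bigcup_{n\ge0}\Phi^n(U\times U)$ lies in $\{|x-y|\le d\}$, so it has finite volume. For $n\ge0$, the set $\Phi^{-n}O$ contains $O$ and has the same volume. Thus its open subset where $|x-y|>d$ is null, and hence empty. So the right side of (13) is at most $d$. The reverse inequality is symmetric.

Now define
$$\Omega=\Bigl\{z\in\mathbb R^2:\ \sup_{n\in\mathbb Z}\operatorname{diam}F^nU=\infty\ \text{ for every neighborhood }U\text{ of }z\Bigr\}.\tag{14}$$
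This set is closed and invariant under $F$ and $\mathbb Z^2$. We show that $\overline{W^u}=\Omega$. Reversing time then gives $\overline{W^s}=\Omega$.

If an open ball meets $W^u$, the $\lambda$-lemma shows that its images under $F^{-qj}$ contain arcs converging to any given compact arc of $W^s$. Since $W^s$ is unbounded, $\overline{W^u}\subset\Omega$.

Conversely, let $U$ be an open ball meeting $\Omega$. By (13), its backward iterates have unbounded diameters. Because $F-A$ is bounded, this remains true along the subsequence $F^{-qj}U$, $j\geq0$. On the other hand,
$$I(F^{-qj}U,\lambda^s)=I(U,F^{qj}\lambda^s)$$
is bounded, since $F^{qj}\lambda^s$ shrinks to $Q$. By (12), some $F^{-qj}U$ must meet $\lambda^u+H$. Then $U$ meets $W^u+H$, and by (11) it meets $W^u$.

**Proof of (c).** Let $O$ be a component of $\mathbb R^2\setminus\Omega$. Since $X+H\subset\Omega$, (12) gives $\operatorname{diam}O\le M$. Since $\Omega=\overline{W^u}$ is connected and unbounded, $O$ contains the inside of every Jordan curve that lies in $O$. So $O$ is an open disk.

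The nontrivial integer translates of $O$ are also components, and they differ from $O$ because $O$ is bounded. Hence $O$ projects injectively. The projected disks are permuted by $f$, and any two are disjoint or equal. Since $f$ preserves area, each is periodic.

**Proof of (d).** By (b), $U$ meets $W^s$, and $F^{-i}U'$ meets $W^u$ for $0\le i<q$. By the $\lambda$-lemma, $F^{qj}U$ meets all these $q$ open sets once $j$ is large. Thus $F^nU$ meets $U'$ for all large $n$.

**Proof of (e).** Suppose that $\mathbb R^2\setminus\Omega$ has a component $O$. By (c), $F^nO=O+v$ for some $n\ge1$ and $v\in\mathbb Z^2$. Each $F^iO$ is a component, so has diameter at most $M$, and $F^n(F^iO)=F^iO+A^iv$. Consequently
$$|\Delta_{nj}-j\pi v|\le M\qquad(j\ge1)$$
on $\bigcup_iF^iO+\mathbb Z^2$. If $f$ is transitive, this set is dense, so the inequality holds everywhere. Then $\rho(F)$ is a single point, a contradiction. ∎

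## 6. Complements

**Other rotation vectors.** Let $f$ be area-preserving and $C^{1+\alpha}$, and suppose that $\pi v/n$ is interior to $\rho(F)$, where $v\in\mathbb Z^2$ and $n\ge1$. The theorem applies to $F^n-v$. This map defines the same set (14) as $F$. So the saddles obtained for all rational interior rotation vectors have invariant manifolds with the same closure $\Omega$. If $f$ is transitive, the proof of (e) again gives $\Omega=\mathbb R^2$. This recovers Theorems 3 and 4 of [1].

**Periodic disks.** Under the hypotheses of the theorem, let $O$ be a lift of an open disk of period $n$. Each $F^{nj}O$ is a single integer translate of $O$, so it cannot meet both $O$ and $O+e_1$. By (b) and (d), $O$ misses $\Omega$. Hence $\operatorname{diam}O\le M$, and no such disk exists if $f$ is transitive. With the preceding paragraph, this recovers Lemma 2 of [1].

**Entropy.** The construction of $\mu$ used no smoothness or area preservation. Sections 2 and 3, together with (6), thus give an elementary proof of the Llibre–MacKay positive entropy theorem [12] for homeomorphisms, and of its Dehn twist analogue.
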